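\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\def\done{\hfill$\triangle$\medskip}
\def\P{{\mathbb P}}
\def\G{{\mathbb G}}
\def\Z{{\mathbb Z}}
\def\A{{\mathbb A}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\CZ{{\mathcal C}_{Zar}}
\def\CM{{\mathcal C}_{mot}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Characteristic classes with arbitrary coefficients\\ and in motivic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $G$ be a linear algebraic group over an algebraically closed field $k$, and let $R$ be a commutative ring. Consider the rules which attach to every Zariski locally trivial principal $G$-bundle $E\to X$ an element of the operational Chow ring $A^*(X;R)$, compatibly with base change. These characteristic classes form a ring $\CZ(G;R)$. For connected reductive $G$, Edidin and Graham \cite{EG1} proved that $\CZ(G;\Z)$ is the ring of integral Weyl group invariants.

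Their theorem leaves two problems. The first, which they state, is to compute $\CZ(G;R)$ for other rings $R$, where it can be larger than $\CZ(G;\Z)\otimes R$. The second is the relation with topology. The ring $\CZ(G;\Z)$ sees none of the torsion in $H^*(BG;\Z)$, and it can contain classes which are not topological. They mention another candidate, the Chow groups of the simplicial classifying scheme $B_\bullet G$, but leave these uncomputed. We solve the first problem for all $G$ and $R$. We then show that the Chow groups of $B_\bullet G$ are the characteristic classes with values in motivic cohomology, and that over $\C$ these are exactly the topological classes, torsion included.

Fix a maximal torus $T$ and a Borel subgroup $B\supset T$. Put $W=N_G(T)/Z_G(T)$. Let $S$ be the symmetric algebra of the character group $\hat T$, and let $S_R=S\otimes R$. By roots we mean those of the reductive quotient of $G^0$, the roots of $B$ being positive. A simple root $\alpha$ gives a divided difference operator $\partial_\alpha f=(f-s_\alpha f)/\alpha$ on $S$, which we extend $R$-linearly to $S_R$. Set
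$$I_R=\{f\in (S_R)^W:\ \partial_\alpha f=0\mbox{ for all simple roots }\alpha\}.$$
This is all of $(S_R)^W$ unless $R$ has $2$-torsion and some root lies in $2\hat T$. For a bundle $E\to X$, the line bundles $L_\lambda=E\times^Bk_\lambda$ on $E/B$ define a ring homomorphism $\Phi_E:S_R\to A^*(E/B;R)$ with $\Phi_E(\lambda)=c_1(L_\lambda)$. If $G$ is connected reductive, its torsion index $t(G)$ is the least positive degree of a zero-cycle in the image of $S\to A^*(G/B)$.

\begin{thm}\label{t.chow}
Let $G$ be any linear algebraic group and $R$ any commutative ring.

$(a)$ For $f\in I_R$ and a Zariski locally trivial principal $G$-bundle $E\to X$, the class $\Phi_E(f)$ descends to a unique class $c_f(E)\in A^*(X;R)$.

$(b)$ The map $f\mapsto c_f$ is an isomorphism $I_R\to\CZ(G;R)$.

$(c)$ Suppose $G$ is connected reductive. The map $S^W\otimes R\to\CZ(G;R)$ is always injective. It is surjective if and only if $t(G)$ is not a zero divisor in $R$.
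\end{thm}

Motivic cohomology gives a second way to extend the Chow ring to singular schemes, since $H^{2b}(X,R(b))=A^bX\otimes R$ for smooth $X$. We may use any extension of Voevodsky's complexes $R\Gamma(X,R(b))$ to a presheaf of complexes on all schemes which is $\A^1$-invariant and satisfies Zariski descent. The theory represented by the motivic Eilenberg--MacLane spectrum is one such extension; in characteristic zero it is cdh motivic cohomology \cite{FV,CD}. Let $\CM^{a,b}(G;R)$ be the group of characteristic classes of Zariski locally trivial principal $G$-bundles with values in $H^a(X,R(b))$.

\begin{thm}\label{t.mot}
Let $G$ be any linear algebraic group and let $b\ge0$.

$(a)$ For all $a$ and $R$ we have $\CM^{a,b}(G;R)\cong H^a(B_\bullet G,R(b))$.

$(b)$ Let $a=2b$ or $a=2b+1$. If $k=\C$, then for every $R$ the cycle map is an isomorphism
$$\CM^{a,b}(G;R)\ \cong\ H^a(BG(\C);R).$$
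For any $k$, if $R=\Z_\ell$ or $\Z/\ell^\nu$ with $\ell\ne\mathrm{char}\,k$, the cycle map to $H^a_{\text{\'et}}(BG,R(b))$ is an isomorphism.

$(c)$ If $\mathrm{char}\,k=p>0$ and $R$ is a $\Z_{(p)}$-algebra, then restriction to $T$ is an isomorphism $\bigoplus_b\CM^{2b,b}(G;R)\cong I_R$.
\end{thm}

\begin{cor}\label{c.top}
Let $k=\C$, and use cdh motivic cohomology. Every topological characteristic class in $H^a(BG(\C);R)$ lifts to exactly one characteristic class with values in $H^a(X,R(\lfloor a/2\rfloor))$. The Chow ring $\bigoplus_bH^{2b}(B_\bullet G,\Z(b))$ of the simplicial classifying scheme is isomorphic to $H^{2*}(BG(\C);\Z)$.
\end{cor}

\begin{cor}\label{c.int}
Let $G$ be connected reductive, and let $G_\C$ be the complex group with the same root datum. The group $\CM^{2b,b}(G;\Z)$ is isomorphic to $H^{2b}(BG_\C;\Z)$ in characteristic zero, and to its quotient by the $p$-primary torsion in characteristic $p$.
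\end{cor}

{\bf Discussion.} For $R=\Z$ and $G$ connected reductive, Theorem \ref{t.chow} is \cite[Theorem 1(a),(b)]{EG1}. The proof there starts from rational classes and uses that a universal Chow ring is torsion-free, so it does not apply when $R$ has torsion. The case where $t(G)$ is invertible in $R$ goes back to Grothendieck and Demazure; see \cite{De} and \cite[Theorem 1.3]{To2}. The idea of replacing Weyl invariance by the vanishing of divided differences appears in the work of Holm and Sjamaar \cite{HS} on equivariant cohomology, under a hypothesis on the coefficients. For simple groups other than $Sp(2n)$, Chaput and Romagny \cite{CR} identify $(S_R)^W$ with the invariant polynomials on the Lie algebra over $R$. For these groups Theorem \ref{t.chow} is thus a Chern--Weil theorem over every ring.

The cohomology of $B_\bullet G$ has been studied in low weights and for particular groups. Esnault, Kahn, Levine and Viehweg \cite{EKLV} computed its $K$-cohomology in low weights. Smirnov and Vishik \cite{SV} computed its mod 2 motivic cohomology for $O(n)$. Tanania did so for spin groups \cite{Ta1}, and treated $PGL(n)$ in low weights \cite{Ta2}. These authors allow non-closed fields. Theorem \ref{t.mot} requires $k$ algebraically closed, but covers all groups and all weights. Corollary \ref{c.top} strengthens \cite[Corollary 2]{EG1}, which concerns integral classes modulo torsion.

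We do not compute the ring of classes defined for all \'etale locally trivial bundles. This is Totaro's Chow ring $A^*BG$ \cite{To1}, for which the analogue of Theorem \ref{t.mot}(b) is false. Its image in $S^W$ is already subtle for spin groups \cite{Ka,Ba}. We note only that the extra classes in Theorem \ref{t.chow}(c) never extend to all bundles, since $A^*BG\otimes R$ restricts into $S^W\otimes R$.

\medskip

{\bf Examples.} For $G=SO(n)$ with $n\geq3$, the group $W$ acts on $S_{\F_2}=\F_2[x_1,\dots,x_m]$, $m=\lfloor n/2\rfloor$, through the symmetric group. So $\CZ(G;\F_2)$ is the polynomial ring on the elementary symmetric functions. In other words, the Stiefel--Whitney classes of \cite{EG2} generate all mod 2 classes. For $G_2$ the Weyl group acts mod 2 through $GL_2(\F_2)$, and we get the Dickson algebra, with generators of degrees 2 and 3. The rational generators have degrees 2 and 6. For $SL(2)$ the Weyl group acts trivially on $\F_2[x]$, while $I_{\F_2}=\F_2[x^2]$. So the divided differences cannot be omitted.

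For $O(n)$ over $\C$, Corollary \ref{c.top} lifts $w_a$ to degree $a$ and weight $\lfloor a/2\rfloor$. This is the bidegree of the subtle Stiefel--Whitney classes of \cite{SV}. The non-topological classes for Spin(11) noted in \cite{EG1}, which come from \cite{Fe}, are operational classes with no motivic lift. The range of degrees in Theorem \ref{t.mot}(b) cannot be enlarged: for $G=\G_m$, $R=\Z$ and $b\ge1$, the cycle map is not injective for $a=2b-1$ and not surjective for $a=2b+2$.

\medskip

{\bf Remark on the proof.} Both theorems come from descent along $E/B\to X$. For Theorem \ref{t.chow}, Bott--Samelson varieties reduce the descent condition to a calculation on $\P^1$. The proof of parts (a) and (b) applies unchanged to split reductive groups over any field. For Theorem \ref{t.mot}, the full \v Cech nerve of $G/B$ resolves the motive of $B_\bullet G$ by sums of motives $\Z(j)[2j]$. Singular bases are essential in Theorem \ref{t.mot}(a). They enter through an algebraic form of Milnor's join construction \cite{Mi}.

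\medskip

{\bf Notation:} Schemes are separated and of finite type over $k$. Algebraic groups are smooth, but need not be connected or reductive. A ``$G$-bundle'' is a Zariski locally trivial principal $G$-bundle. The ring $A^*(X;R)$ is defined as in \cite[Chapter 17]{Fu}, using $R$-linear operators on the groups $A_*X'\otimes R$. It equals $A^*X\otimes R$ for smooth $X$.

Let $r=\dim T$, $V_N=(\A^{N+1}-0)^r$ and $\Pi_N=V_N/T=(\P^N)^r$. Then $A^i(\Pi_N;R)=S^i_R$ for $i\le N$. We write ${\mathcal E}_N$ for the $G$-bundle $V_N\times^TG\to\Pi_N$.

\paragraph{Reduction to the torus}
An envelope is a proper morphism $Y\to X$ such that each point of $X$ lifts to a point with the same residue field. If $E\to X$ is a $G$-bundle, then $\pi:E/B\to X$ is an envelope. We need Kimura's descent theorem with coefficients.

\begin{lemma}\label{l.kimura}
If $\pi:Y\to X$ is an envelope, then $\pi^*$ identifies $A^*(X;R)$ with the equalizer of $p_1^*,p_2^*:A^*(Y;R)\to A^*(Y\times_XY;R)$.
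\end{lemma}

Proof: By \cite{Ki}, the sequence
$$A_*(Y\times_XY)\xrightarrow{p_{1*}-p_{2*}}A_*Y\xrightarrow{\pi_*}A_*X\to0$$
is exact, and so is the corresponding sequence after any base change $X'\to X$. Exactness survives tensoring with $R$. Surjectivity of $\pi_*$ shows that $\pi^*$ is injective.

If $p_1^*c=p_2^*c$, the formula $\bar c\cap\pi_*z=\pi_*(c\cap z)$ gives well-defined operators on all the groups $A_*X'\otimes R$. They commute with proper pushforward, flat pullback and Gysin maps, because $c$ and $\pi_*$ do. A map $X'\to Y$ gives a section of $X'\times_XY\to X'$. Lifting cycles along this section shows that $\pi^*\bar c=c$. \done

\begin{lemma}\label{l.torus}
Let $c\in\CZ(G;R)$ have degree $i$, and let $f\in S^i_R$ be its common value on the bundles ${\mathcal E}_N$, $N\ge i$. Then $\pi^*c(E)=\Phi_E(f)$ for every $G$-bundle $E$.
\end{lemma}

Proof: For a $B$-bundle $F\to Y$, let $f(F)$ be the polynomial $f$ evaluated on the first Chern classes of the associated line bundles. Put $d(F)=c(F\times^BG)-f(F)$. The lemma is the vanishing of $d$ on the $B$-bundle $E\to E/B$. Since $d$ is natural, it suffices to prove that $d(F)\cap z=0$ for all $F\to Y$ and all $z\in A_*Y\otimes R$.

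Choose $N\ge\max(i,\dim Y)$, and consider
$$Y'=(F\times V_N)/T\longrightarrow F/T\longrightarrow Y.$$
The second map is a locally trivial fibration in affine spaces. The first is the complement, in a vector bundle, of subbundles of corank $N+1$. So flat pullback $A_mY\to A_{m+e}Y'$, where $e$ is the relative dimension, is bijective for all $m\ge0$ (\cite[Theorem 8.3]{Gi}). It remains bijective after tensoring with $R$. On $Y'$, the bundle $F$ is induced from a pullback of $V_N\to\Pi_N$. Hence $d(F)$ vanishes on $Y'$, and so $d(F)\cap z=0$. \done

\paragraph{Descent and divided differences}
Let $E\to X$ be a $G$-bundle and put $Y=E/B$. For a simple root $\alpha$, let $P_\alpha\subset G^0$ be the corresponding minimal parabolic subgroup. Put
$$Y_\alpha=Y\times_{E/P_\alpha}Y=E\times^B(P_\alpha/B).$$
The first projection makes $Y_\alpha$ a $\P^1$-bundle over $Y$, with the diagonal $\Delta$ as a section.

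\begin{lemma}\label{l.rankone}
Let $f\in S_R$. Then $p_1^*\Phi_E(f)=p_2^*\Phi_E(f)$ on $Y_\alpha$ if and only if $\Phi_E(\partial_\alpha f)=0$.
\end{lemma}

Proof: A $B$-equivariant line bundle on $P_\alpha/B\cong\P^1$ is determined by the characters of $T$ at the two fixed points. The bundles which induce $p_1^*L_\lambda$, $p_2^*L_\lambda$ and ${\mathcal O}(\Delta)$ have characters $(\lambda,\lambda)$, $(\lambda,s_\alpha\lambda)$ and $(-\alpha,0)$. Thus $L={\mathcal O}(\Delta)\otimes p_1^*L_\alpha$ has characters $(0,\alpha)$, and
$$p_2^*L_\lambda\cong p_1^*L_\lambda\otimes L^{-\langle\lambda,\alpha^\vee\rangle}.$$
Put $\xi=c_1(L)$. Since $L$ is trivial on $\Delta$, we have $\xi(\xi-p_1^*\Phi_E(\alpha))=0$.

The rule $\partial_\alpha(fg)=f\partial_\alpha g+g\partial_\alpha f-\alpha\,\partial_\alpha f\,\partial_\alpha g$ says that $f\mapsto f-\xi\partial_\alpha f$ is a ring homomorphism $S\to S[\xi]/(\xi^2-\alpha\xi)$. So the identity
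$$p_2^*\Phi_E(f)=p_1^*\Phi_E(f)-\xi\cdot p_1^*\Phi_E(\partial_\alpha f),$$
which we have checked for characters, holds for all $f\in S$. By linearity it holds for $f\in S_R$. Finally, $\xi$ has degree one on the fibers of $p_1$. Therefore $\xi\cdot p_1^*y=0$ implies $y=0$. \done

\begin{prop}\label{p.descent}
Let $f\in S^i_R$ and $N\ge i$. The following are equivalent.

{\rm(i)} $f\in I_R$.

{\rm(ii)} $\Phi_E(f)$ is pulled back from $X$ for every $G$-bundle $E\to X$.

{\rm(iii)} $\Phi_{{\mathcal E}_N}(f)$ is pulled back from $\Pi_N$.
\end{prop}

Proof: An element $\gamma\in N_G(B)\cap N_G(T)$ acts on $Y=E/B$ over $X$ by right translation, and $\gamma^*\Phi_E(f)=\Phi_E(\gamma f)$. These elements and the simple reflections generate $W$.

Assume (i). Each $B$-orbit in $G/B$ has the form $Bw\gamma B/B$, with $w$ in the Weyl group of $G^0$ and $\gamma$ as above. Choose a reduced expression $w=s_{\alpha_1}\cdots s_{\alpha_l}$. The Bott--Samelson map
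$$P_{\alpha_1}\times^B\cdots\times^BP_{\alpha_l}/B\to G/B,\qquad [g_1,\dots,g_l]\mapsto g_1\cdots g_l\gamma B$$
is proper, $B$-equivariant, and an isomorphism over that orbit. Twist it by the $B$-bundle $E\to Y$. The source becomes the scheme of chains $(y_0,\dots,y_l)$ with $(y_{h-1},y_h)\in Y_{\alpha_h}$. The map becomes $(y_0,\dots,y_l)\mapsto(y_0,y_l\gamma)\in Y\times_XY$. Taking one such map for each orbit gives an envelope of $Y\times_XY$.

By Lemma \ref{l.rankone}, the pullbacks of $\Phi_E(f)$ along $y_0,\dots,y_l$ all agree. They agree with the pullback along $y_l\gamma$ because $\gamma f=f$. The injectivity in Lemma \ref{l.kimura} now gives $p_1^*\Phi_E(f)=p_2^*\Phi_E(f)$ on $Y\times_XY$. The same lemma, applied to $Y\to X$, gives (ii).

Clearly (ii) implies (iii). Assume (iii), and take $E={\mathcal E}_N$. Then $\Phi_E(\gamma f)=\Phi_E(f)$, and $\Phi_E(\partial_\alpha f)=0$ by Lemma \ref{l.rankone}. The map $\Phi_E$ is injective in degrees at most $N$, as one sees by restricting to the canonical section of $E/B\to\Pi_N$. Hence $\gamma f=f$ and $\partial_\alpha f=0$. Also $s_\alpha f=f-\alpha\partial_\alpha f=f$. This is (i). \done

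\paragraph{Proof of Theorem \ref{t.chow}(a) and (b)}
Part (a) follows from Proposition \ref{p.descent} and the injectivity of $\pi^*$. Uniqueness shows that $c_f$ is natural and that $f\mapsto c_f$ is a ring homomorphism. It is injective because $c_f({\mathcal E}_N)=f$ for large $N$. Given a characteristic class $c$, take $f$ as in Lemma \ref{l.torus}. Then $f\in I_R$ by Proposition \ref{p.descent}, and $c=c_f$. \done

\paragraph{The motive of the simplicial classifying scheme}
The schemes $Z_s=(G/B)^{s+1}$ form a simplicial $G$-scheme. Their equivariant Chow groups \cite{EG3}
$$C_j^s=A^j_G(Z_s)=A^j_T((G/B)^s)$$
form a cochain complex $C_j$, whose differential $d$ is the alternating sum of the pullbacks along projections. Each $C^s_j$ is free of finite rank. Indeed, it is a Chow group of $(G/B)^s\times^TV_N$, which is smooth, projective and paved by affine spaces.

\begin{lemma}\label{l.complex}
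$(a)$ $H^0(C_j\otimes R)$ is the degree $j$ part of $I_R$.

$(b)$ There is an integer $t>0$ which kills $H^s(C_j\otimes A)$ for all $s>0$, all $j$ and all abelian groups $A$. For connected reductive $G$ one may take $t=t(G)$.
\end{lemma}

Proof: For $N\ge j$ we have $C^1_j=A^j({\mathcal E}_N/B)$, and the two images of $f\in C_j^0\otimes R$ are $\pi^*f$ and $\Phi_{{\mathcal E}_N}(f)$. If the latter is a pullback, restriction to the canonical section shows that it is $\pi^*f$. So (a) follows from Proposition \ref{p.descent}.

For (b), choose $x\in S=A_G^*(G/B)$ of degree $\dim G/B$ whose pushforward to a point is an integer $t>0$. The top Chern class of the tangent bundle will do. In the connected reductive case we can arrange $t=t(G)$ by definition. Define $h:C^s_j\to C^{s-1}_j$ by multiplying by the pullback of $x$ from the first factor, and then pushing forward along that factor. Base change and the projection formula give $dh+hd=t$ in positive degrees. \done

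We work in Voevodsky's category of unbounded effective motives over $k$, with integral coefficients \cite{MVW,CD}. We view it as a stable $\infty$-category, so limits and colimits are homotopy limits and colimits. Put $\Gamma_c=R\Gamma(k,R(c))=R\otimes^LR\Gamma(k,\Z(c))$. Besides the Gysin triangle, we use the following facts.

\begin{enumerate}
\item[(M1)] $\RHom(\Z(j),R(b))=\Gamma_{b-j}$ for $j\le b$, and $\RHom(M(X)(j),R(b))=0$ for $j>b$ and $X$ smooth \cite{Vo1}. Moreover $\Gamma_0=R$, and $\Gamma_c$ has no cohomology above degree $c$.
\item[(M2)] For a prime $\ell\ne\mathrm{char}\,k$ and $c\ge0$, the cycle map identifies $R\Gamma(k,\Z/\ell(c))$ with $\mu_\ell^{\otimes c}$ in degree zero (a theorem of Suslin, and a special case of \cite{Vo2}). For $\ell=\mathrm{char}\,k$ and $c>0$ this complex is acyclic \cite{GL}.
\item[(M3)] The localizing subcategory ${\mathcal T}$ generated by the $\Z(j)$, $j\ge0$, carries the slice filtration $\cdots\to f_1\N\to f_0\N=\N$ (see \cite{HK}). Here $f_j$ is the right adjoint projection to the subcategory generated by the $\Z(i)$, $i\ge j$. It preserves colimits and kills $\Z(i)$ for $i<j$. The cone of $f_{j+1}\N\to f_j\N$ is $\sigma_j(\N)\otimes\Z(j)[2j]$, for a colimit-preserving functor $\sigma_j:{\mathcal T}\to D(\Z)$.
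\end{enumerate}

In particular, for $\N\in{\mathcal T}$ the complex $\RHom(\N,R(b))$ has a finite filtration with quotients
\begin{equation}\label{e.slices}
\RHom(\sigma_j\N,\Gamma_{b-j})[-2j],\qquad 0\le j\le b.
\end{equation}
Call a motive {\it pure Tate} if it is a direct sum of motives $\Z(j)[2j]$, with finitely many summands for each $j$. Morphisms between pure Tate motives are just morphisms of the graded lattices $\bigoplus_j\sigma_j$.

For a smooth $G$-scheme $Z$, let $M_G(Z)=\colim_mM(G^m\times Z)$ be the motive of the simplicial Borel construction. If $Z\to Z/G$ is a $G$-bundle, then $M_G(Z)=M(Z/G)$ by Zariski descent. Put $\M=M_G(\mathrm{Spec}\,k)$. By definition, $H^a(B_\bullet G,R(b))=\Hom(\M,R(b)[a])$.

\begin{prop}\label{p.res}
The motives $M_G(Z_s)$ are pure Tate, and $\M=\colim_sM_G(Z_s)$. The object $\sigma_j\M$ is represented by the chain complex dual to $C_j$.
\end{prop}

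Proof: Since $G/B$ has a rational point, the augmented simplicial scheme $G^m\times Z_\bullet\to G^m$ has an extra degeneracy for each $m$. Interchanging colimits gives $\M=\colim_sM_G(Z_s)$.

Put $Z=(G/B)^s$, so that $Z_s=G\times^BZ$. The map $G\to G/B$ is Zariski locally trivial, and $B/T$ is an affine space. The inclusions $V_N\subset V_{N+1}$ are $\A^1$-homotopic to constant maps. Hence
$$M_G(Z_s)=M_{G\times B}(G\times Z)=M_B(Z)=M_T(Z)=\colim_NM(Z\times^TV_N).$$
The varieties $Z\times^TV_N$ are smooth, projective and paved by affine spaces, so their motives are pure Tate. The transition maps are isomorphisms on $\sigma_j$ once $N\ge j$. So the colimit is pure Tate.

It remains to identify $\Hom(M_G(Z_s),\Z(j)[2j])$ with $C^s_j$, compatibly with the simplicial structure. Take an open subset $U$ of a representation of $G$ as in the definition of $A^j_G$, with complement of codimension greater than $j$. By Gysin triangles and (M1), the map $M_G(Z_s\times U)\to M_G(Z_s)$ is an isomorphism on cohomology of weight $j$. The torsor $Z_s\times U\to(Z_s\times U)/G$ reduces to $B$, so it is Zariski locally trivial. The group in question is therefore $A^j((Z_s\times U)/G)=C_j^s$. Now apply $\sigma_j$ to the colimit. \done

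\paragraph{Proof of Theorem \ref{t.chow}(c)}
We have $H^0(\bigoplus_jC_j)=I_\Z=S^W$. Lemma \ref{l.complex} and the universal coefficient theorem give an exact sequence
$$0\to S^W\otimes R\to I_R\to\bigoplus_j\Tor(H^1(C_j),R)\to0.$$
The groups $H^1(C_j)$ are finite and killed by $t(G)$. So it suffices to show that each prime $\ell$ dividing $t(G)$ divides the order of one of them.

Recall that $A^*G$ is the quotient of $A^*(G/B)$ by the ideal generated by the image of $\hat T$. The map $S\to A^*(G/B)\otimes\F_\ell$ misses the class of a point. By the graded Nakayama lemma, there is a least $j>0$ with $(A^jG)_{(\ell)}\ne0$. We claim that
$$H^1(C_j)_{(\ell)}\cong(A^jG)_{(\ell)}.$$

For smooth $X$ with $M(X)\in{\mathcal T}$, put $K_i(X)=\RHom(\sigma_iM(X),\Z)$. The complex $K_i(G/B)$ is $A^i(G/B)$ in degree zero. If $X'\to X$ is a $\G_m$-bundle, the Gysin triangle shows that $K_i(X')$ is the cone of $c_1:K_{i-1}(X)\to K_i(X)$. The map $G\to G/B$ is a tower of $r$ such bundles and an affine bundle. By induction, $K_i(G)$ has no cohomology in positive degrees, and $H^0K_i(G)=A^iG$. (This calculation is in \cite{HK}.)

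The skeletal filtration of $\M$ has quotients $\tilde M(G)^{\otimes m}[m]$, where $\tilde M(G)$ is the reduced motive. Since $G$ is connected, $\sigma_0\tilde M(G)=0$. By Proposition \ref{p.res}, there is thus a map $C_j\to K_j(G)[-1]$ whose fiber is a finite iterated extension of complexes
$$K_{j_1}(G)\otimes^L\cdots\otimes^LK_{j_m}(G)[-m],\qquad m\ge2,\quad j_h>0,\quad\textstyle\sum j_h=j.$$
Localize at $\ell$. By minimality of $j$, each factor $K_{j_h}(G)$ then lies in degrees at most $-1$. So the fiber lies in degrees at most $0$. The claim follows. \done

\paragraph{A classifying space for Zariski locally trivial bundles}
Embed $G$ in $SL(m)$, and let
$$H=\{(u,ug):u\in\G_m,\ g\in G\}\subset\A^1\times\mathrm{Mat}_m.$$
Then $H\cong\G_m\times G$, and $H$ is the locus $u\ne0$ in its closure $\bar H$. The cone $\bar H$ is stable under right multiplication by $G$, and scalar multiplication contracts it to $0$. Define
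$$E_n=\{(x_0,\dots,x_n)\in\bar H^{n+1}:\ x_i\in H\mbox{ for some }i\}.$$
The open set $U_i=\{x_i\in H\}$ maps equivariantly to $G$, so it is a trivial $G$-bundle over an affine scheme. These quotients glue to a scheme $B_n$, affine over $\A^{n+1}-0$, and $E_n\to B_n$ is a $G$-bundle. The scheme $B_n$ is usually singular. We embed $E_n$ in $E_{n+1}$ by setting $x_{n+1}=0$.

Write $F(X)=R\Gamma(X,R(b))$. An inverse system of groups is {\it pro-zero} if each term receives the zero map from some later term. Pro-zero systems are closed under subquotients and extensions. A {\it pro-isomorphism} is a map with pro-zero kernel and cokernel.

\begin{lemma}\label{l.double}
Let $E\to X$ be a $G$-bundle, and put $X_n=(E\times E_n)/G$. Then $H^aF(X)\to\{H^aF(X_n)\}_n$ is a pro-isomorphism.
\end{lemma}

Proof: We show that the cones of $F(X)\to F(X_n)$ have pro-zero cohomology. By Mayer--Vietoris and induction on the size of a trivializing cover, we may assume that $E$ is trivial. Then $X_n=X\times E_n$, and $H^aF(X)\to H^aF(X_n)$ is split injective.

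Fix $h\in H(k)$. The homotopies $(x,vh)$ and $(vx,h)$, with $v\in\A^1$, connect the inclusion $E_n\subset E_{n+1}$ to a constant map. So the transition maps vanish on the cokernels. \done

For a $G$-scheme $Z$, put $F_G(Z)=\lim_mF(G^m\times Z)$. Zariski descent gives $F(X)=F_G(E)$ for any $G$-bundle $E\to X$. Pullback along $E\to\mathrm{Spec}\,k$ therefore defines a map
$$\theta:H^a(B_\bullet G,R(b))\to\CM^{a,b}(G;R).$$

\begin{lemma}\label{l.approx}
The map $H^a(B_\bullet G,R(b))\to\{H^aF(B_n)\}_n$ induced by $\theta$ is a pro-isomorphism.
\end{lemma}

Proof: Let $J$ run over the nonempty subsets of $\{0,\dots,n\}$. The intersection $U_J=\bigcap_{i\in J}U_i$ is the product of $H^J$ with copies of $\bar H$. So $F_G(H^J)\to F_G(U_J)$ is an equivalence, naturally in $J$. By Mayer--Vietoris,
$$F(B_n)=\RHom(\M_n,R(b)),\qquad\M_n=\colim_JM_G(H^J).$$
This is compatible with $n$, and the map of the lemma is induced by $\M_n\to\M$. Let $L_n$ be the cone of $\M_n\to\M$. We must show that the systems $\{\Hom(L_n,R(b)[a])\}_n$ are pro-zero.

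Let $P$ be the cone of $M(H)\to\Z$. The cone of $\colim_JM(H^J)\to\Z$ is $P^{\otimes(n+1)}$. Thus $L_n$ is the colimit of a simplicial object with terms $M(G^m)\otimes P^{\otimes(n+1)}$. On each term, the transition map is induced by $\Z\to P$, which is zero since $H$ has a rational point. Hence $\colim_nL_n=0$.

Next, $M_G(H^J)=M(\G_m^J\times G^{|J|-1})$. This is a compact object of ${\mathcal T}$, by the Bruhat decomposition and Gysin triangles. So $\M_n$ is a compact object of ${\mathcal T}$. By Proposition \ref{p.res} and Lemma \ref{l.complex}(b), the homology groups $H_i(\sigma_jL_n)$ are therefore finitely generated. For fixed $j$ and $n$, all but finitely many of them are finite. Their colimit over $n$ is zero. Consequently each $H_i(\sigma_jL_n)$ maps to zero at some later stage, and so does the whole of $\bigoplus_iH_i(\sigma_jL_n)\otimes\Q$.

By (M2), every $\Gamma_c\otimes^L\Z/\ell$ has cohomology only in degrees $-1$ and $0$. So $H^i(\Gamma_c)$ is a $\Q$-vector space for $|i|>1$. In $D(\Z)$, the complex $\Gamma_c$ is thus the direct sum of a bounded complex and a complex of $\Q$-vector spaces. For either summand, the previous paragraph and the universal coefficient theorem show that maps from $\sigma_jL_n$ to a fixed shift of it form a pro-zero system. The filtration (\ref{e.slices}) finishes the proof. \done

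\paragraph{Proof of Theorem \ref{t.mot}}
(a) We use the double fibration argument of Bogomolov and Totaro \cite{To1}. Consider
$$H^a(B_\bullet G,R(b))\xrightarrow{\ \theta\ }\CM^{a,b}(G;R)\longrightarrow\varprojlim_nH^aF(B_n),$$
where the second map is evaluation on the bundles $E_n$. The composite is bijective by Lemma \ref{l.approx}. It remains to see that the second map is injective.

Suppose that $c(E_n)=0$ for all $n$, and let $E\to X$ be a $G$-bundle. The pullbacks of $E$ and $E_n$ to $X_n$ are both $E\times E_n$. So $c(E)$ vanishes on every $X_n$, and $c(E)=0$ by Lemma \ref{l.double}.

\medskip

(b) Let ${\mathcal H}$ denote the singular cochain complex with coefficients in $R$, or the \'etale cochain complex with coefficients in $R(b)$, as the case may be. It extends to a contravariant functor on motives which takes colimits to limits, and the cycle map is a natural transformation $\RHom(\N,R(b))\to{\mathcal H}(\N)$ (see \cite{CD} and \cite[Lecture 10]{MVW}). We have ${\mathcal H}(\Z(j))\cong R$ in degree zero, and ${\mathcal H}(\M)$ computes the cohomology of $BG$.

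Let $Q(\N)$ be the cone of the cycle map. It suffices to prove that
$$H^aQ(\M)=0\qquad\mbox{for }2b-1\le a\le2b+1.$$
We check this on $f_{b+1}\M$ and on the slices with $j\le b$.

The motive $f_{b+1}\M$ has no motivic cohomology of weight $b$, so $Q(f_{b+1}\M)={\mathcal H}(f_{b+1}\M)$. By Proposition \ref{p.res}, $f_{b+1}\M$ is the colimit of a simplicial object whose terms are sums of motives $\Z(j)[2j]$ with $j>b$. So ${\mathcal H}(f_{b+1}\M)$ has no cohomology below degree $2b+2$.

The $j$-th slice contributes $\RHom(\sigma_j\M,Q(\Z(j)))[-2j]$. Here $Q(\Z(j))$ is the cone of the cycle map $\Gamma_{b-j}\to R$. For $j=b$ this cone is zero. For $j<b$ it lies in degrees at most $b-j-1$, by (M1). By (M2) and the hypotheses on $R$, it becomes acyclic modulo every prime, so its cohomology groups are $\Q$-vector spaces. By Lemma \ref{l.complex}(b), $\sigma_j\M\otimes\Q$ is concentrated in degree zero. The contribution of this slice therefore lies in degrees at most $2j+(b-j-1)\le2b-2$. This proves (b).

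\medskip

(c) By (M2), the cohomology groups of $\Gamma_c$ are now $\Q$-vector spaces for $c>0$. As above, the quotients (\ref{e.slices}) for $\N=\M$ and $j<b$ lie in degrees at most $2j+(b-j)\le2b-1$. The quotient with $j=b$ is $(C_b\otimes R)[-2b]$. Hence
$$H^a(B_\bullet G,R(b))\cong H^{a-2b}(C_b\otimes R)\qquad\mbox{for all }a\ge2b.$$
For $a=2b$ this map is pullback to $M_G(Z_0)=M_T(\mathrm{Spec}\,k)$. Its image is the degree $b$ part of $I_R$, by Lemma \ref{l.complex}(a). \done

\paragraph{Proof of the corollaries}
On cdh motivic cohomology the cycle map is multiplicative and commutes with descent. So the cycle class of $\theta(c)(E)$ is the topological characteristic class of $E(\C)$ given by the image of $c$ in $H^a(BG(\C);R)$. That image is determined by its values on the $B_n(\C)$. Indeed, the Mayer--Vietoris argument of Lemma \ref{l.approx} applies to singular cohomology, and the description of $L_n$ shows that ${\mathcal H}(L_n)$ has no cohomology in degrees at most $n$. Corollary \ref{c.top} now follows from Theorem \ref{t.mot}(a) and (b).

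For Corollary \ref{c.int}, put $A=H^{2b}(B_\bullet G,\Z(b))$. Lemma \ref{l.approx} and the compactness of $\M_n$ give $A\otimes\Z_\ell=H^{2b}(B_\bullet G,\Z_\ell(b))$. For $\ell\ne\mathrm{char}\,k$, this is isomorphic to $H^{2b}(BG_\C;\Z)\otimes\Z_\ell$, by Theorem \ref{t.mot}(b) and the comparison theorem of \cite{FP}. For $\ell=\mathrm{char}\,k$, it is the free module $(S^b)^W\otimes\Z_\ell$, by Theorem \ref{t.mot}(c). So it is enough to show that $A$ is finitely generated.

Take $R=\Z$ in (\ref{e.slices}). For $j<b$, the degree $2b$ cohomology of the $j$-th quotient is the product of the groups $H^{2b-2j-i}(C_j\otimes H^i(\Gamma_{b-j}))$ with $i\le b-j$. Since $2b-2j-i>0$, these are killed by $t(G)$. Thus the kernel of $A\to H^0(C_b)$ is killed by $t(G)^b$. Its $\ell$-primary part embeds in the finitely generated $\Z_\ell$-module $A\otimes\Z_\ell$, and so is finite. Hence the kernel is finite, and $A$ is finitely generated. \done

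\end{document}
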